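\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[totalwidth=16.5cm,totalheight=23.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\newenvironment{mainthm}[1]
 {\renewcommand{\themaintheorem}{#1}\begin{maintheorem}}{\end{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\SU}{\mathrm{SU}_2}
\newcommand{\SO}{\mathrm{SO}_3}
\newcommand{\SL}{\mathrm{SL}_2(\mathbb{C})}
\newcommand{\PSL}{\mathrm{PSL}_2(\mathbb{C})}
\newcommand{\su}{\mathfrak{su}_2}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
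\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cla}{\mathcal{C}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\bth}{\boldsymbol{\vartheta}}
\newcommand{\bde}{\boldsymbol{\delta}}

\title{On the smooth locus of relative decorated representation spaces:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Mondello and Panov showed that, outside an explicit list of special cases, the smooth
locus of a relative (decorated) $\SU$-representation space of a punctured surface is
dense, connected, and equal to the non-coaxial locus. We give a short, self-contained
proof. In every genus connectedness follows from one elementary fact: under a linear map
$\RR^4\to\RR^2$, the preimage of a convex set meets the unit sphere in a connected set.
We also show that at a coaxial point these spaces are not even $C^1$ submanifolds.
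\end{abstract}

\section{Introduction}

The monodromy of a spherical surface with conical points lifts to $\SU$. Around a point
whose angle is a multiple of $2\pi$ this lift is central, and so it has no axis.
Mondello and Panov \cite{MP} restore the missing information with a \emph{decoration},
which assigns an axis and an angle to each peripheral loop. Their central result describes
the smooth locus of the space of decorated representations with assigned angles.

The aim of this note is to prove that result, and its undecorated version, by a shorter
route. The statements are in Section \ref{sec:main}, where we also compare the argument
with earlier ones. Theorem \ref{thm:undec} is proven in Section \ref{sec:rep} and
Theorem \ref{thm:dec} in Section \ref{sec:dec}. No result of \cite{MP} is used.

\subsection{Setting}\label{sec:setting}

{\bf Quaternions.} We view $\SU$ as the unit sphere $\Sph^3\subset\HH$, with scalar product
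$\langle A,B\rangle=\re(\bar AB)$, and $\su\cong\RR^3$ as the imaginary quaternions, with
unit sphere $\Sph^2$. Conjugation acts on $\su$ through $\SO$. Two elements of $\SU$ are
conjugate if and only if they have the same real part, and they commute if and only if
their imaginary parts are parallel. So every centralizer is a circle or the whole group.
The \emph{length} of $A\in\SU$ is $\ell(A):=\frac1\pi\arccos(\re A)\in[0,1]$, and
$\cla_\delta:=\ell^{-1}(\delta)$ is a conjugacy class.

{\bf Angles.} Fix $g\geq0$, $n\geq1$ and $\bth=(\vartheta_1,\dots,\vartheta_n)\in\RR^n_{>0}$.
Let $\delta_i\in[0,1]$ be the distance of $\vartheta_i$ from the odd integers, let $k$ be
the number of integer entries of $\bth$, and put
\[
m:=n-k,\qquad D:=6g-3+2m .
\]
The class $\cla_{\delta_i}$ is the point $(-1)^{\vartheta_i-1}$ if $\vartheta_i\in\ZZ$,
and a $2$-sphere otherwise.

{\bf Homomorphism spaces.} On the manifold
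$\Gcal:=\SU^{2g}\times\cla_{\delta_1}\times\dots\times\cla_{\delta_n}$, of dimension $D+3$,
consider the map
\[
R(M_1,N_1,\dots,M_g,N_g,B_1,\dots,B_n):=[M_1,N_1]\cdots[M_g,N_g]\,B_1\cdots B_n .
\]
In standard generators of the fundamental group of the punctured surface, the relative
homomorphism space is $\Hom_{\bth}=X:=R^{-1}(1)$. A tuple in $\SU$ is \emph{coaxial} if its
entries lie in one circle subgroup, that is, if they commute. We write $X^{nc}$ for the
open set of non-coaxial points of $X$.

{\bf Decorations.} A decoration of $x\in X$ with angles $\bth$ amounts to a choice of
$u_1,\dots,u_n\in\Sph^2$ such that
$B_i=-\exp(\pi\vartheta_iu_i)=-\cos(\pi\vartheta_i)-\sin(\pi\vartheta_i)u_i$. If
$\vartheta_i\notin\ZZ$, then $u_i$ is an affine function of $B_i$; otherwise $u_i$ is
arbitrary. Hence the decorated homomorphism space is, equivariantly,
\begin{equation}\label{eq:product}
\widehat{\Hom}_{\bth}=X\times(\Sph^2)^k .
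\end{equation}
A decorated point is called coaxial if its component in $X$ is.

{\bf Representation spaces.} The quotients $\Rep_{\bth}$ and $\widehat{\Rep}_{\bth}$ by
conjugation are realized inside Euclidean spaces by generators of the algebra of
invariant polynomials. Two choices of generators give sets related by mutually inverse
polynomial maps. For tuples of quaternions $r_a+v_a$, with $r_a\in\RR$ and $v_a\in\su$,
the first fundamental theorem for $\SO$ \cite{Weyl} says that the components of
\[
\chi:=\big(r_a,\ \langle v_a,v_b\rangle,\ \det(v_a,v_b,v_c)\big)_{a,b,c}
\]
are such generators. So we take $\Rep_{\bth}=\chi(X)$ and
$\widehat{\Rep}_{\bth}=\chi(X\times(\Sph^2)^k)$.

{\bf Smooth and singular points.} We call a point of a set \emph{singular} if the set is
not a $C^1$ submanifold near it. Singular points form a closed subset, and they are not
smooth in the analytic sense of \cite{MP}. All the points that we claim to be smooth will
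be regular points of analytic equations. A set has \emph{pure dimension} $N$ if all its
non-empty open subsets have dimension $N$. The empty set counts as connected.

\subsection{Main results}\label{sec:main}

Let $d_1$ be the $\ell^1$-distance on $\RR^n$, and let $\ZZ^n_o$ be the set of integer
vectors with odd sum.

\begin{definition}[Special triples]
The triple $(g,n,\bth)$ is \emph{special} if $g=0$ and
$d_1(\bth-\mathbf 1,\ZZ^n_o)\leq1$, or if $g=1$, $\bth\in\ZZ^n$ and
$\sum_i(\vartheta_i-1)$ is even.
\end{definition}

The following two statements are Theorems IV and $\widehat{\mathrm{IV}}$ of \cite{MP}.

\begin{mainthm}{I}[Non-special relative representation spaces]\label{thm:undec}
If $(g,n,\bth)$ is not special, then
\begin{itemize}
\item[(i)] the spaces $\Hom_{\bth}$ and $\Rep_{\bth}$ have pure dimensions $6g-3+2(n-k)$
and $6g-6+2(n-k)$;
\item[(ii)] in both, the non-coaxial points are smooth and the coaxial points are singular;
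\item[(iii)] in both, the non-coaxial locus is non-empty and dense;
\item[(iv)] in both, the non-coaxial locus is connected.
\end{itemize}
Parts (i) and (iii) are also true for $\SL$, with complex dimensions.
\end{mainthm}

\begin{mainthm}{\ensuremath{\widehat{\mathrm{I}}}}[Non-special relative decorated representation spaces]\label{thm:dec}
If $(g,n,\bth)$ is not special, then $\widehat{\Hom}_{\bth}$ and $\widehat{\Rep}_{\bth}$
have pure dimensions $6g-3+2n$ and $6g-6+2n$, and both satisfy (ii), (iii) and (iv) of
Theorem \ref{thm:undec}.
\end{mainthm}

Part (ii) is not a topological statement. For $(g,n,\bth)=(2,1,1)$ the space $\Rep_{\bth}$
is homeomorphic to $\CC\mathbb{P}^3$ by Narasimhan--Ramanan; see Herald--Kirk \cite{HK} for
a recent proof. Proposition 2.2 of \cite{HK} also records the smooth locus for closed
surfaces and for traceless classes, with a notion of smoothness that requires the orbit
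type to be locally constant.

In \cite{MP} connectedness is proven in two different ways. In genus zero it rests on
monotone paths, obtained from the curve selection lemma. In positive genus it rests on the
fibration defined by the commutator map and on codimension estimates that call on the
genus zero case. Here both are replaced by Proposition \ref{prop:fibres}, which gives the
connectedness of $X$ and of a dense open subset $U\subseteq X^{nc}$ at the same time.
Non-emptiness in genus zero, for which \cite{MP} uses Mamaev's appendix on the symmetries
of the demicube, comes from the short recursion of Lemma \ref{lemma:lengths}. For (ii) we
use a parity count in $\Hom_{\bth}$ and a first-order estimate in $\Rep_{\bth}$.

Several ingredients are borrowed. From \cite{MP} we take the product \eqref{eq:product}
and the ideas of cutting off one handle or two punctures, of leaving the coaxial locus as
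in Lemma \ref{lemma:leave}, and of counting equations in the complex case.
Lemma \ref{lemma:submersion} is a dual form of a computation of Goldman \cite{Goldman}.
The connectedness of the fibres of $R$ is a special case of a theorem of
Alekseev--Malkin--Meinrenken \cite{AMM} on group-valued moment maps, which we do not use.
The trace condition that we apply to commutators appears in \cite[Section 2.1]{HJSX}.
Lemma \ref{lemma:lengths} is equivalent to the spherical polygon inequalities of
Galitzer \cite{Galitzer} and Biswas \cite{Biswas}, which Jeffrey--Mare \cite{JM} also
proved by induction on the number of sides.

\section{Representation spaces}\label{sec:rep}

A \emph{letter} is either the commutator map $\SU^2\to\SU$ or an inclusion
$\cla_\delta\to\SU$. A \emph{word} $w$ is a product of letters in separate variables, such
as $R$. Its domain is a compact connected manifold, and $w$ commutes with conjugation.
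Hence its image is $\{A\in\SU\mid\re A\in I_w\}$ for some compact interval $I_w$.

\subsection{First-order computations}

\begin{lemma}[Differential of a word]\label{lemma:submersion}
A word is a submersion at every non-coaxial tuple. In particular, $X^{nc}$ is an analytic
manifold of dimension $D$.
\end{lemma}

\begin{proof}
Let $\xi\in\su$ be orthogonal to all the derivatives $\dot ww^{-1}$ at a given tuple. It is
enough to show that $\xi$ commutes with every entry of the tuple.

Suppose that the first letter is a class, with entry $B$. The variation
$e^{t\eta}Be^{-t\eta}$ gives $\xi\perp\eta-\Ad_B\eta$ for all $\eta\in\su$, so $\xi$
commutes with $B$. Suppose instead that it is $[M,N]$. The variations $Me^{t\eta}$ and
$Ne^{t\eta}$ give
\[
\xi\perp\Ad_M(\eta-\Ad_N\eta),\qquad \xi\perp\Ad_{MN}(\eta-\Ad_M^{-1}\eta).
\]
By the first relation $\zeta:=\Ad_M^{-1}\xi$ commutes with $N$. By the second,
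$\Ad_N^{-1}\zeta=\zeta$ commutes with $M$. So $\xi=\zeta$ commutes with $M$ and $N$.

In both cases $\xi$ commutes with the value of the first letter. Thus it is orthogonal to
the derivatives of the word formed by the other letters, and we conclude by induction.
\end{proof}

\subsection{Connectedness of the fibres}

We use a standard property of monotone maps (see \cite{Whyburn}).
\begin{itemize}
\item[$(*)$] \emph{If a continuous map $f$ between compact Hausdorff spaces has connected
fibres, then $f^{-1}(E)$ is connected for every connected subset $E$ of its image.}
\end{itemize}
Indeed, $f^{-1}(E)\to E$ is a closed surjection. If $f^{-1}(E)$ is split into two closed
subsets, then each is a union of fibres, and so their images split $E$.

\begin{lemma}[Convex slices of the sphere]\label{lemma:slice}
For every $C\in\SU$ and every convex $K\subseteq\RR^2$, the set
\[
E(C,K):=\{A\in\SU\mid(\re A,\ \re(A^{-1}C))\in K\}
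\]
is connected.
\end{lemma}

\begin{proof}
The map $A\mapsto(\re A,\re(A^{-1}C))=(\langle A,1\rangle,\langle A,C\rangle)$ extends to a
linear map $\RR^4\to\RR^2$, whose kernel has dimension at least $2$. So its non-empty
fibres in $\Sph^3$ are points or spheres of positive dimension. Moreover $\Sph^3$ has the
same image as the unit ball, and this image is convex. Apply $(*)$ to its intersection
with $K$.
\end{proof}

\begin{proposition}[Fibres of words]\label{prop:fibres}
The commutator map is surjective, and every word has connected fibres. Moreover, for all
words $w_1,w_2$, every $C\in\SU$ and every interval $J\subseteq\RR$, the set
\[
F_J:=\{(p,q)\mid w_1(p)w_2(q)=C,\ \ \re w_1(p)\in J\}
\]
is connected.
\end{proposition}

\begin{proof}
Write the equation $[M,N]=C$ as $NM^{-1}N^{-1}=M^{-1}C$. It can be solved for $N$ exactly
when $\re M=\re(M^{-1}C)$, that is, when $M\in E(C,\Delta)$ with $\Delta\subset\RR^2$ the
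diagonal. This is one linear homogeneous condition on $M$, so $E(C,\Delta)\neq\emptyset$.
For each such $M$ the solutions $N$ form a coset of the centralizer of $M$, which is
connected. By Lemma \ref{lemma:slice} and $(*)$, the fibre of the commutator over $C$ is
connected. Thus all letters have connected fibres.

Assume now that $w_1$ and $w_2$ have connected fibres, and map the compact set $F_\RR$ to
$\SU$ by $(p,q)\mapsto w_1(p)$. The fibre over $A$ is
$w_1^{-1}(A)\times w_2^{-1}(A^{-1}C)$. It is connected, and it is non-empty exactly when
$A\in E(C,I_{w_1}\times I_{w_2})$. Since $F_J$ is the preimage of
$E(C,(I_{w_1}\cap J)\times I_{w_2})$, it is connected by Lemma \ref{lemma:slice} and $(*)$.
The case $J=\RR$ says that $w_1w_2$ has connected fibres, so all claims follow by
induction on the number of letters.
\end{proof}

\subsection{Products of conjugacy classes}

For $\bde\in[0,1]^r$ let $o(\bde)$ and $e(\bde)$ be the $\ell^1$-distances of $\bde$ from
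the integer vectors with odd and with even sum. For $r=0$ we set $o=\infty$ and $e=0$.
Concatenation of vectors satisfies
\begin{equation}\label{eq:concat}
o(\bde',\bde'')=\min\{o(\bde')+e(\bde''),\ e(\bde')+o(\bde'')\}.
\end{equation}

\begin{lemma}[Lengths of products]\label{lemma:lengths}
The lengths of the elements of $\cla_{\delta_1}\cdots\cla_{\delta_r}$ form the interval
\[
L(\bde)=\big[\max\{0,1-o(\bde)\},\ \min\{1,e(\bde)\}\big].
\]
\end{lemma}

\begin{proof}
The lengths form a compact interval, and the formula holds for $r=0$. Assume it for $\bde$
and append an entry $t\in[0,1]$. The spherical distance between $A^{-1}$ and $B$ is
$\pi\ell(AB)$, and the concentric spheres $\cla_s^{-1}=\cla_s$ and $\cla_t$ are at distance
$\pi|s-t|$. Hence, by \eqref{eq:concat},
\[
\min L(\bde,t)=\operatorname{dist}(t,L(\bde))
=\max\{0,\ 1-o(\bde)-t,\ t-e(\bde)\}=\max\{0,\ 1-o(\bde,t)\}.
\]
Since $\ell(-A)=1-\ell(A)$ and $o(\bde,1-t)=e(\bde,t)$, we also get
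$\max L(\bde,t)=1-\min L(\bde,1-t)=\min\{1,e(\bde,t)\}$.
\end{proof}

\subsection{Density and connectedness of the non-coaxial locus}

From now on $(g,n,\bth)$ is non-special. Since $\delta_i\equiv\pm(\vartheta_i-1)$ modulo
$2$, for $g=0$ this means $o(\delta_1,\dots,\delta_n)>1$. In that case $m\geq2$, for
otherwise $(\delta_1,\dots,\delta_n)$ would lie on an edge of the unit cube, and every edge
has an odd endpoint. Central factors can be moved to the end of $R$, so for $g=0$ we may
assume $\vartheta_1,\vartheta_2\notin\ZZ$.

Split the points of $\Gcal$ as $(p,q)$, where
\[
p=(M_1,N_1)\quad\text{if }g\geq1,\qquad\qquad p=(B_1,B_2)\quad\text{if }g=0,
\]
and write accordingly $R(p,q)=w_1(p)w_2(q)$. We study the subset
\[
U:=\{(p,q)\in X\mid p\text{ is non-coaxial}\}\subseteq X^{nc}.
\]

\begin{proposition}[The open set $U$]\label{prop:U}
The sets $X$ and $U$ are connected and non-empty. If $2g+m\leq3$, then $U=X$.
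\end{proposition}

\begin{proof}
The pair $p$ is non-coaxial if and only if $\re w_1(p)$ belongs to a certain interval $J$.
For $g\geq1$ we take $J=[-1,1)$. For $g=0$, write $B_i=r_i+v_i$. Then
$\re(B_1B_2)=r_1r_2-\langle v_1,v_2\rangle$, with $r_i$ and $|v_i|>0$ fixed, so $I_{w_1}$ is
not a point and we take its interior as $J$. By Proposition \ref{prop:fibres} with $C=1$,
both $X=F_\RR$ and $U=F_J$ are connected.

{\it Non-emptiness for $g\geq1$.} As the commutator is surjective, we only need a $q$ with
$w_2(q)\neq1$. If $w_2$ is constant, then $g=1$ and $\bth\in\ZZ^n$, and so
$w_2=(-1)^{\sum(\vartheta_i-1)}=-1$ by non-speciality.

{\it Non-emptiness for $g=0$.} Let $o',e',L'$ refer to $(\delta_1,\delta_2)$ and
$o'',e'',L''$ to $(\delta_3,\dots,\delta_n)$. In the unit square $o',e'\leq1$, so
$L'=[1-o',e']$, and we saw that $L'$ is not a point. By \eqref{eq:concat},
non-speciality reads $1-o'<e''$ and $1-o''<e'$. By Lemma \ref{lemma:lengths} this gives
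$\min L'<\max L''$ and $\min L''<\max L'$, so $L''$ meets the interior of $L'$. Hence
there are a non-coaxial $p$ and a $q$ with $\ell(w_1(p))=\ell(w_2(q))$. After conjugating
$q$ we have $(p,q)\in U$.

Finally, if $2g+m\leq3$, then $w_2$ contains no commutator and at most one non-central
class. So $\re w_1(p)=\re w_2(q)$ is constant on $X$, and $U\neq\emptyset$ forces $U=X$.
\end{proof}

Call a coaxial point of $X$ \emph{generic} if no $M_j$ or $N_j$ equals $\pm1$. Such a point
has a non-central entry, and so a well-defined axis. Generic points are dense in the
coaxial locus, because $M_j,N_j$ can move freely in a circle subgroup that contains all
the entries.

\begin{lemma}[Leaving the coaxial locus]\label{lemma:leave}
Every generic coaxial $x\in X$ is a limit of points of $X^{nc}$ whose entries have the
same real parts as those of $x$. In particular, $X^{nc}$ is dense in $X$.
\end{lemma}

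\begin{proof}
Let $g\geq1$ and $x=(p,q)$. Since $U\neq X$, we have $2g+m\geq4$, so both $p$ and $q$ have
a non-central entry. As $w_1(p)=1$, the point $(hph^{-1},q)$ belongs to $X$ for all
$h\in\SU$. It is non-coaxial whenever $h$ moves the axis of $x$, and we let $h\to1$.

Let $g=0$, so that all real parts are constant on $X$. A conjugacy class meets a circle
subgroup in at most two points, so the coaxial locus is a finite union of orbits. If $x$
were outside the closure of $X^{nc}$, its orbit would be open and closed in $X$. This is
impossible, because $X$ is connected and $U\neq\emptyset$.
\end{proof}

\begin{proposition}[Density of $U$]\label{prop:dense}
The set $U$ is dense in $X$. Consequently $X^{nc}$ is connected.
\end{proposition}

\begin{proof}
We may assume $2g+m\geq4$, which is equivalent to $2g+4<D$. The points $(p,q)$ at which
$p$ and $q$ are both coaxial are covered by finitely many smooth images of
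$\Sph^2\times\Sph^2\times(\Sph^1)^{2g}$: one chooses two axes, and then the $M_j,N_j$ in
the corresponding circles. So these points fill no open subset of the $D$-manifold
$X^{nc}$. By Lemma \ref{lemma:leave}, it is therefore enough to approximate by points of
$U$ a point $(p,q)\in X$ with $q$ non-coaxial.

By Lemma \ref{lemma:submersion}, $w_2$ is a submersion at $q$. Thus for every $p'$ near
$p$ there is a $q'$ near $q$ with $w_2(q')=w_1(p')^{-1}$, and we can choose $p'$
non-coaxial. The last claim follows because $U$ is connected and
$U\subseteq X^{nc}\subseteq\overline U$.
\end{proof}

\subsection{Smooth and singular points}

Note first the following property of products with a manifold $S$, valid in the $C^1$ and
in the analytic category.
\begin{itemize}
\item[$(**)$] \emph{$Z\times S$ is a submanifold near $(z,s)$ if and only if $Z$ is a
submanifold near $z$.}
\end{itemize}
Indeed, if $Z\times S$ is a submanifold near $(z,s)$, then its projection to $S$ is a
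submersion at that point, with fibre $Z$.

\begin{lemma}[Quotient near a free orbit]\label{lemma:free}
Let $Y$ be a conjugation-invariant set of tuples of quaternions, and let $y\in Y$ have two
linearly independent imaginary parts. Then $Y$ is a $C^1$ (resp.\ analytic) submanifold of
dimension $N$ near $y$ if and only if $\chi(Y)$ is one of dimension $N-3$ near $\chi(y)$.
\end{lemma}

\begin{proof}
Say $y$ lies in the open set $\Omega$ of all tuples with $v_a\times v_b\neq0$. The
Gram--Schmidt process applied to $v_a,v_b$ gives a positive orthonormal frame. This
identifies $\Omega$ with $\SO\times\Omega_0$, where $\Omega_0$ is the manifold of tuples
whose frame is the standard one. The coordinates of every $v_c$ in this frame are analytic
functions of $\chi$. So $\chi$ embeds $\Omega_0$ analytically onto $\chi(\Omega)$, which is
open in the image of $\chi$. Hence $Y\cap\Omega\cong\SO\times\chi(Y\cap\Omega)$, and $(**)$
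applies.
\end{proof}

\begin{proposition}[Coaxial points are singular]\label{prop:singular}
If $x\in X$ is coaxial, then $X$ is singular at $x$ and $\chi(X)$ is singular at $\chi(x)$.
\end{proposition}

\begin{proof}
Singular loci are closed, so we may assume that $x$ is generic.

{\it The space $X$.} Suppose that $X$ is a $C^1$ submanifold near $x$. Since $X^{nc}$ is
dense, $\dim T_xX=D$ is odd. The circle $H$ that contains the entries of $x$ fixes $x$, and
so acts on $T_xX\subseteq T_x\Gcal$. The $H$-fixed vectors of $T_x\Gcal$ form the tangent
space to the torus $H^{2g}\times\{(B_1,\dots,B_n)\}$, and this torus lies in $X$. So $T_xX$
is the sum of $\RR^{2g}$ and of a real representation of a circle without non-zero fixed
vectors. Its dimension is therefore even, a contradiction.

{\it The space $\chi(X)$.} The function
\[
\phi:=\sum_{a<b}|v_a\times v_b|^2=\sum_{a<b}\big(|v_a|^2|v_b|^2-\langle v_a,v_b\rangle^2\big)
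\]
is a polynomial in $\chi$. It is non-negative and vanishes exactly at coaxial tuples. Let
$x'\to x$ be as in Lemma \ref{lemma:leave}, so that $\phi(x')>0$ while all $r_a$ and $|v_a|$
stay constant. We claim that
\begin{equation}\label{eq:estimate}
|\chi(x')-\chi(x)|=O(\phi(x')).
\end{equation}
Vectors $v_a$ of norm zero can be ignored. For the others, let $s'$ and
$s=\pm|v_a||v_b|\neq0$ be the values of $\langle v_a,v_b\rangle$ at $x'$ and at $x$. Then
$|s'-s|\,|s'+s|\leq\phi(x')$ and $s'+s\to2s\neq0$. The determinants vanish at $x$, and
\[
|v_a|\,|\det(v_a,v_b,v_c)|=|(v_a\times v_b)\times(v_a\times v_c)|\leq\phi .
\]
This proves \eqref{eq:estimate}. If $\chi(X)$ were a $C^1$ submanifold near $\chi(x)$, then
$\phi$ would have zero differential on it at the minimum point $\chi(x)$. This would give
$\phi(x')=o(|\chi(x')-\chi(x)|)$, against \eqref{eq:estimate}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:undec} for $\SU$]
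Parts (iii) and (iv) for $X$ are Propositions \ref{prop:U} and \ref{prop:dense}, and they
pass to the continuous image $\chi(X)$. By Lemmas \ref{lemma:submersion} and
\ref{lemma:free}, the two non-coaxial loci are analytic manifolds of dimensions $D$ and
$D-3$. Their density gives (i), and Proposition \ref{prop:singular} completes (ii).
\end{proof}

\subsection{The complex case}

Define $X_\CC$ in the same way as $X$, with $M_j,N_j\in\SL$ and with $B_i$ in the
$\SL$-conjugacy class of $\cla_{\delta_i}$. The representation space is the affine quotient
of $X_\CC$. Here a tuple is coaxial if its image in $\PSL$ lies in a $1$-parameter subgroup.
Such a tuple is \emph{reducible}, that is, its entries have a common eigenvector.

\begin{proof}[End of the proof of Theorem \ref{thm:undec}]
The set $X_\CC\supseteq X$ is non-empty. It is a fibre of a morphism from a smooth
$(D+3)$-fold to a smooth $3$-fold, so all its components have dimension at least $D$. We
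claim that the irreducible tuples are dense.

If $2g+m\leq3$, there is no reducible point. Otherwise we could make it upper triangular,
and replace each $M_j,N_j$ by $1$ and each $B_i$ by its diagonal part. This would give a
coaxial point of $X$, whereas $X=U$.

Let $2g+m\geq4$. Before imposing $R=1$, the upper triangular tuples form $2^m$ irreducible
varieties of dimension $4g+m$. On none of them is $R$ constant, as one sees by varying
$(M_1,N_1)$ or the off-diagonal entry of a non-central $B_i$. Letting the common eigenline
move in $\CC\mathbb{P}^1$, we find that the reducible locus of $X_\CC$ has dimension at most
$(4g+m-1)+1<D$. The claim follows, and with it (iii).

By Schur's lemma, no non-zero element of $\mathfrak{sl}_2(\CC)$ commutes with an irreducible
tuple. So the proof of Lemma \ref{lemma:submersion}, with the trace form in place of the
scalar product, shows that $X_\CC$ is smooth of dimension $D$ at such tuples. The fibre of
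the quotient map through an irreducible tuple is its orbit
\cite[Proposition 1.5.2]{CS}, which has dimension $3$. This gives (i).
\end{proof}

\section{Decorated representation spaces}\label{sec:dec}

\begin{proof}[Proof of Theorem \ref{thm:dec}]
For $k=0$ this is Theorem \ref{thm:undec}, so let $k>0$. By \eqref{eq:product}, the
non-coaxial locus of $\widehat{\Hom}_{\bth}$ is $X^{nc}\times(\Sph^2)^k$. It is a non-empty,
dense, connected analytic manifold of dimension $D+2k=6g-3+2n$. By Lemma \ref{lemma:free},
its image in $\widehat{\Rep}_{\bth}$ has the same properties, with dimension $6g-6+2n$.

The coaxial points of $\widehat{\Hom}_{\bth}$ are singular by Proposition
\ref{prop:singular} and $(**)$. Among them, consider those for which $x\in X$ is generic
and one of the $k$ free vectors $u_i$ lies off the axis of $x$. They are dense in the
coaxial locus, and their images in $\widehat{\Rep}_{\bth}$ are singular by Lemma
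\ref{lemma:free}. Since the singular locus is closed, every coaxial point of
$\widehat{\Rep}_{\bth}$ is singular.
\end{proof}

\begin{remark}[Absolute decorated spaces]
The first-order computation also recovers the smooth locus of the absolute space in
\cite[Theorem $\widehat{\mathrm{II}}$]{MP}. Let $2g-2+n>0$ and allow $\bth$ to vary, so that
$R$ is defined on $\SU^{2g}\times(\Sph^2\times\RR_{>0})^n$. As in Lemma
\ref{lemma:submersion}, a vector $\xi$ annihilates the differential exactly when it
commutes with all $M_j,N_j,B_i$ and, as one sees by varying $\vartheta_i$, is orthogonal to
all $u_i$. A non-zero such $\xi$ forces $\bth\in\ZZ^n$, and it exists precisely on the locus
called $\widetilde\Sigma_0\cup\widetilde\Sigma_1$ in \cite{MP}. This locus is nowhere dense
in $R^{-1}(1)$. For $g\geq1$, move $M_1$ away from $\pm1$ inside $\exp(\RR\xi)$ and tilt
$u_1$ out of $\xi^\perp$; for $g=0$ we have $n\geq3$, and the $u_i$ can be moved so as to
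span $\su$. Hence $R^{-1}(1)$ has pure dimension $6g-3+3n$, and its Zariski tangent space
has larger dimension exactly on that locus.
\end{remark}

\end{document}
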